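# Proper proximality of regular inclusions of arbitrary type, and uniqueness of Cartan subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández Quero and Toyosawa characterized proper proximality of a p.m.p. groupoid $\mathcal G$ in terms of the inclusion $L^\infty(\mathcal G^{(0)})\subset L_c\mathcal G$. We extend this to all nonsingular groupoids and to coefficient algebras of any type. The result covers every regular inclusion $B\subset M$ with expectation and $B'\cap M\subset B$. For weakly compact inclusions, we replace their strengthened condition by ordinary relative proper proximality. We also prove that weakly amenable, properly proximal II$_1$ equivalence relations give factors with a unique Cartan subalgebra. Without weak amenability, the factor alone does not determine proper proximality of the relation.

## 1. Introduction

### Previous results

Proper proximality of groups was introduced in [BIP]. It depends only on the group von Neumann algebra [IPR], and it was characterized in terms of that algebra in [DKP]. For groupoids, the best result I know is [FT, Theorem 1]:

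> A countable p.m.p. groupoid $\mathcal G$ is properly proximal if and only if, for $A=L^\infty(\mathcal G^{(0)})$ and $M=L_c\mathcal G$, the operator system $\mathbb S_A(M)\cap\langle M,e_A\rangle$ has no $M$-central state that is normal on $M$.

Uniqueness of Cartan subalgebras is known for free ergodic p.m.p. actions of non-elementary hyperbolic groups [PV1, PV2], of weakly amenable properly proximal groups [BIP], and of certain locally compact groups [BDV]. It is also known for many free products of equivalence relations [Io]. For general properly proximal relations, [FT] proves uniqueness only among weakly compact Cartan subalgebras.

### Definitions

The von Neumann algebras in our statements have separable preduals. Let $\mathcal G$ be a countable Borel groupoid over a standard probability space $(X,\mu)$, where $\mu$ is only assumed quasi-invariant. Put $A=L^\infty(X)$, embedded in $L^\infty(\mathcal G)$ by $a\mapsto a\circ r$. The group $[\mathcal G]$ of global bisections acts by
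$$\alpha_g(a)=a\circ g^{-1},\qquad (L_gf)(\gamma)=f(g^{-1}\gamma),\qquad (R_gf)(\gamma)=f(\gamma g).$$

A subset of $\mathcal G$ is *bounded* if finitely many elements of $[\mathcal G]$ cover it. A function $f\in L^\infty(\mathcal G)$ lies in $c_0(\mathcal G)$ if for every $\varepsilon>0$ there are a bounded set $F$ and a set $Y\subset X$ with $\mu(Y)<\varepsilon$ such that $|f|\le\varepsilon$ off $F\cup r^{-1}Y\cup s^{-1}Y$. Put
$$\mathbb S(\mathcal G)=\{f\in L^\infty(\mathcal G): f-R_gf\in c_0(\mathcal G)\text{ for all }g\in[\mathcal G]\}.$$
An *invariant mean* is a nonzero positive $A$-linear map $m:\mathbb S(\mathcal G)\to A$ with $mL_g=\alpha_gm$ for all $g$. We call $\mathcal G$ *properly proximal* if it has no invariant mean. For p.m.p. groupoids this agrees with [FT]; see §2.1.

We say that $M$ is a *crossed product of $B$ by $\mathcal G$* if $A\subset Z:=Z(B)$, there is a faithful normal conditional expectation $E:M\to B$, and $M$ is generated by $B$ and unitaries $u_g$, $g\in[\mathcal G]$, such that:

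* $u_1=1$, and $\operatorname{Ad}u_g$ restricts to an automorphism of $B$ extending $\alpha_g$, still written $\alpha_g$;
* $u_gu_hu_{gh}^*\in B$ and $E(u_g)=1_{g\cap X}u_g$.

Examples are twisted groupoid algebras and cocycle crossed products by countable groups. Every regular inclusion with expectation and $B'\cap M\subset B$ is also of this form, with $A=Z$; see §2.2. We use the following hypothesis.

**(H)** There is a faithful normal conditional expectation $Q:Z\to A$ commuting with all $\alpha_g$.

It holds trivially when $A=Z$. It also holds when the crossed product is *tracial*, meaning that $M$ has a faithful normal tracial state $\tau$ with $\tau E=\tau$ and $\tau|_A=\mu$.

Represent $M$ in standard form on $\mathcal H$, with conjugation $J$. Let $e$ be the Jones projection and $N=\langle M,e\rangle=(JBJ)'$. Let $\mathbb X$ be the norm closed span of the operators $xy\,eTe\,x'y'$, where $x,x'\in M$, $y,y'\in M'$ and $T\in\mathbb B(\mathcal H)$.

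Call $\phi\in\mathbb B(\mathcal H)^*$ *binormal* if $x\mapsto\phi(xT)$ and $x\mapsto\phi(Tx)$ are normal on $M$ and on $M'$ for every $T$. Let $\mathbb K$ be the closure of $\mathbb X$ in the weak topology given by the binormal functionals. It is a bimodule over $M$ and over $M'$. This is the space $\mathbb K_B^{\infty,1}(M)$ of [DKP, DP]. In the tracial case it is the $\|\cdot\|_{\infty,1}$-closure of $\mathbb X$ used in [FT]; see [DKP, Proposition 3.1] or [KY, §2.1]. Put
$$\mathbb S_B(M)=\{T\in\mathbb B(\mathcal H):[T,M']\subset\mathbb K\},\qquad \mathbb S(B\subset M)=\mathbb S_B(M)\cap N.$$
Both are operator systems and $M$-bimodules. We call the *inclusion* $B\subset M$ *properly proximal* if there is no nonzero completely positive $M$-bimodular map $\mathbb S(B\subset M)\to M$.

We need two properties of a tracial inclusion.

* It is *weakly compact* [OP] if $\tau|_B$ extends to a $B$-central state on $\mathbb B(L^2B)$ that is invariant under the action of the normalizer of $B$.
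* It is *weakly amenable* if $\mathrm{id}_M$ is a pointwise ultraweak limit of maps with uniformly bounded cb norms in the space
$$\mathcal F=\operatorname{span}\{x\mapsto y_1E(y_2xy_3)y_4: y_i\in M\}.$$

Finally, a p.m.p. equivalence relation $\mathcal R$ is *weakly amenable* if there are boundedly supported $\phi_n\in L^\infty(\mathcal R)$, converging to $1$ a.e., whose restrictions to almost every class are Schur multipliers of norm at most a fixed constant.

### New results

**Theorem A.** *Let $M$ be a crossed product of $B$ by $\mathcal G$ satisfying (H). The following are equivalent.*

1. *$\mathcal G$ is properly proximal.*
2. *The inclusion $B\subset M$ is properly proximal.*

*In the tracial case, they are equivalent to:*

3. *$\mathbb S(B\subset M)$ has no $M$-central state that is normal on $M$.*

*If moreover $B\subset M$ is weakly compact, they are equivalent to:*

4. *$\mathbb S_B(M)$ has no $M$-central state that is normal on $M$. That is, $M$ is properly proximal relative to $B$ in the sense of [DKP].*

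The theorem of [FT] is (1)⇔(3) for $B=A$ and invariant $\mu$. Theorem A has three immediate consequences beyond that case.

* A regular inclusion with expectation and $B'\cap M\subset B$, of any type, is properly proximal exactly when its groupoid is.
* For any cocycle action of a countable group $\Gamma$ on any factor $B$, the inclusion $B\subset B\rtimes\Gamma$ is properly proximal exactly when $\Gamma$ is. No invariant state on $B$ is needed.
* If $\mathcal G$ acts on $Y\to X$ preserving fibre probability measures, then $\mathcal G\ltimes Y$ is properly proximal exactly when $\mathcal G$ is. Indeed, $L^\infty(Y)\subset L(\mathcal G\ltimes Y)$ is a crossed product by both groupoids. This removes the freeness assumption from [FT, Theorem 2].

Hypothesis (H) cannot be omitted, since $L^\infty(\partial\mathbb F_2)\rtimes\mathbb F_2$ is injective. Weak compactness cannot be omitted in (4), by the Bernoulli example in the introduction of [FT].

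The next two theorems address whether the subalgebra can be forgotten. The symbol $\prec_M$ denotes Popa's intertwining relation.

**Theorem B.** *Let the II$_1$ factor $M$ be a tracial crossed product of $B$ by a properly proximal groupoid. If $B\subset M$ is weakly amenable, then $P\prec_MB$ for every amenable regular subalgebra $P\subset M$.*

**Theorem C.**

(a) *If an ergodic II$_1$ relation $\mathcal R$ is weakly amenable and properly proximal, then every $L_c\mathcal R$ has a unique Cartan subalgebra up to unitary conjugacy. Hence, among weakly amenable ergodic II$_1$ relations, proper proximality depends only on the factor.*

(b) *Let $\mathcal R$ be an ergodic nonamenable nonsingular relation whose classes are the components of a Borel graph of bounded degree. If these components are hyperbolic, then $\mathcal R$ is properly proximal. If $\mathcal R$ is also p.m.p., then it is weakly amenable, so (a) applies.*

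(c) *There is a II$_1$ factor with two Cartan subalgebras such that exactly one of the two associated relations is properly proximal.*

Parts (a) and (b) extend the uniqueness theorems of [BIP] and [PV2] to relations that are not assumed to come from free group actions. Part (c) shows that the W\*-invariance proved for groups in [IPR] fails for equivalence relations.

## 2. Preliminaries

### 2.1. Groupoids

By the Lusin–Novikov theorem, $\mathcal G$ is a countable union of local bisections, each of which either lies in the isotropy or has disjoint source and range. Such bisections extend to global ones. So we may fix $g_1,g_2,\dots\in[\mathcal G]$ covering $\mathcal G$.

For $f\in L^\infty(\mathcal G)$, let $f_g(x)$ be the value of $f$ at the arrow of $g$ with range $x$. Put $p_{g,h}=1_{r(g\cap h)}\in A$. A bounded family $(a_g)$ in $A$ with $p_{g,h}a_g=p_{g,h}a_h$ equals $(f_g)$ for a unique $f$. We have
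$$(L_hf)_g=\alpha_h(f_{h^{-1}g}),\quad (R_hf)_g=f_{gh},\quad (a\circ r)_g=a,\quad (a\circ s)_g=\alpha_g(a).\tag{2.1}$$

Suppose $\mu$ is invariant. A set of finite measure is the union of a bounded set and a set of arbitrarily small measure. So our $c_0(\mathcal G)$ is that of [FT]. Their definition of proper proximality forbids left invariant states on $\mathbb S(\mathcal G)$ that are normal on $A$.

An invariant mean $m$ gives such a state by normalizing $\mu\circ m$. Conversely, let $\phi$ be such a state, and let $z$ be the support of $\phi|_A$. By Radon–Nikodym there is a unique $m(f)\in Az$ with $\phi(af)=\phi(am(f))$ for all $a\in A$. The map $m$ is positive, and uniqueness makes it $A$-linear and equivariant. So the two definitions agree.

### 2.2. Regular inclusions

We recall the standard groupoid of a regular inclusion $B\subset M$ with expectation $E$ and $B'\cap M=Z=L^\infty(X)$. Choose a countable group $\Gamma$ of normalizing unitaries that generates $M$ together with $B$.

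For $w\in\Gamma$, the element $z_w=E(w)w^*$ commutes with $B$, so it lies in $Z$. Applying $E$ to $E(w)=z_ww$ shows that $z_w$ is a projection. It is the largest projection $z\in Z$ with $zw\in B$. Consequently $w$ acts trivially on $Zz_w$, and
$$z_{w^*}=z_w,\qquad z_vz_w\le z_{vw},\qquad z_{vwv^*}=vz_wv^*.$$
Thus $\{(w,x):z_w(x)=1\}$ is a normal bundle of isotropy subgroups of $\Gamma\ltimes X$. Let $\mathcal G$ be the quotient.

Each $g\in[\mathcal G]$ is represented by elements $w_i\in\Gamma$ on the pieces $Y_i$ of a partition of $X$. Put $u_g=\sum_iw_i1_{Y_i}$, choosing $u_1=1$. Every such sum satisfies $E(u_g)=1_{g\cap X}u_g$. Since $u_gu_hu_{gh}^*$ is such a sum representing the identity, it lies in $B$.

### 2.3. The diagonal algebra

This subsection applies to every crossed product and does not use (H).

We recall some facts about the Jones projection. We have $Je=eJ$, $exe=E(x)e$ for $x\in M$, $eNe=Be$, and $Jz^*Je=ze$ for $z\in Z$. For every faithful normal state $\varphi$ on $B$ we have $e\mathcal H=\overline{B\xi_\varphi}$, where $\xi_\varphi$ is the vector in the natural cone representing $\varphi E$. It follows that if an automorphism of $M$ commutes with $E$, then its canonical implementation commutes with $e$.

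The span of the elements $bu_h$ is a weakly dense \*-subalgebra of $M$. Checking on these elements shows that $\operatorname{Ad}u_g$ commutes with $E$. So, with $v_g=Ju_gJ$, the unitary $U_g=u_gv_g$ commutes with $e$. Put
$$e_g=u_geu_g^*=v_g^*ev_g.$$
These projections commute with $B$ and $JBJ$, and their supremum is $1$. For $x\in M$,
$$e_gxe_g=E(x)e_g,\quad e_gJxJe_g=JE(x)Je_g,\quad u_h^*e_gu_h=e_{h^{-1}g},\quad v_h^*e_gv_h=e_{gh}.\tag{2.2}$$
The axioms give $E(u_gu_h^*)=p_{g,h}u_gu_h^*$, and $p_{g,h}$ commutes with $u_gu_h^*$. Hence
$$e_ge_h=p_{g,h}e_h,\qquad p_{g,h}u_g=p_{g,h}wu_h\ \text{ for some unitary }w\in B.\tag{2.3}$$

Put $\theta_i=g_i\setminus\bigcup_{j<i}g_j$ and $q_i=1_{r(\theta_i)}e_{g_i}$. By (2.3), $q_ie_g=1_{r(\theta_i\cap g)}e_g$. So the $q_i$ are orthogonal projections with sum $1$. The formula $\pi(f)=\sum_if_{g_i}q_i$ defines a unital \*-homomorphism
$$\pi:L^\infty(\mathcal G)\to N\cap B',$$
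characterized by $\pi(f)e_g=f_ge_g$ for all $g$. From (2.1)–(2.3) we get $\pi(1_g)=e_g$ and
$$\pi(a\circ r)=a,\quad \pi(a\circ s)=Ja^*J,\quad u_h\pi(f)u_h^*=\pi(L_hf),\quad v_h\pi(f)v_h^*=\pi(R_hf).\tag{2.4}$$

**Lemma 2.1.** (a) *For $f\in c_0(\mathcal G)$ there are projections $p_n\uparrow1$ in $A$ such that each $(p_n\circ r)(p_k\circ s)f$ is a uniform limit of boundedly supported functions.*

(b) $\pi(\mathbb S(\mathcal G))\subset\mathbb S(B\subset M)$.

*Proof.* For (a), take $Y_j$ from the definition of $c_0(\mathcal G)$ with $\varepsilon=2^{-j}$. Let $p_n$ be the indicator of $X\setminus\bigcup_{j\ge n}Y_j$.

For (b), note that $\pi$ maps boundedly supported functions into $\mathbb X$. So $p_nJp_kJ\pi(f)\in\mathbb X$ for $f\in c_0(\mathcal G)$. Letting $n\to\infty$ and then $k\to\infty$ gives $\pi(f)\in\mathbb K$.

Now let $f\in\mathbb S(\mathcal G)$. For $b\in B$,
$$[\pi(f),JbJv_h]=JbJ\,\pi(f-R_hf)\,v_h\in\mathbb K.$$
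The set $\{y\in M':[\pi(f),y]\in\mathbb K\}$ is an ultraweakly closed subspace, so it equals $M'$. ∎

**Lemma 2.2.** *Let $\phi$ be a positive functional on $\mathbb B(\mathcal H)$ that is normal on $M$ and on $M'$. If $\phi(e_g)=0$ for all $g$, then $\phi$ vanishes on $\mathbb K$.*

*Proof.* By Cauchy–Schwarz, $\phi$ is binormal, so it suffices to treat $\mathbb X$. Let $\zeta$ be the GNS vector and $\mathcal H_0=\overline{\operatorname{span}}\,MM'\zeta$. Both $M$ and $M'$ act normally on $\mathcal H_0$. So the vectors $bu_hJb'Jv_k\zeta$ span a dense subspace of $\mathcal H_0$. By (2.2),
$$e_g\,bu_hJb'Jv_k\zeta=bu_hJb'Jv_k\,e_{h^{-1}gk}\zeta=0.$$
Thus $e_g\mathcal H_0=0$ for all $g$. In particular $e\mathcal H_0=0$, so $\phi$ vanishes on $\mathbb X$. ∎

## 3. Proof of Theorem A

### 3.1. The easy implications

Let $\Phi:\mathbb S(B\subset M)\to M$ be nonzero, completely positive and $M$-bimodular. Since $\pi(f)$ commutes with $B$, we have $E\Phi\pi(f)\in Z$ for $f\in\mathbb S(\mathcal G)$. By (2.4) and faithfulness of $QE$, the map $QE\Phi\pi$ is an invariant mean. This proves (1)⇒(2).

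In the tracial case, composing a central state with $\pi$ proves (1)⇒(3). Normalizing $\tau\circ\Phi$ proves (3)⇒(2). Restricting a state proves (3)⇒(4).

For the remaining implications we consider two cases:

* **Case I:** $\mathcal D=N$.
* **Case II:** the inclusion is tracial and weakly compact, and $\mathcal D=\mathbb B(\mathcal H)$.

Put $\mathcal S=\mathbb S_B(M)\cap\mathcal D$. From an invariant mean we will construct a nonzero completely positive $M$-bimodular map $\Phi:\mathcal S\to M$. Case I then gives (2)⇒(1). Case II gives (4)⇒(1), using $\tau\circ\Phi$.

### 3.2. Two Hahn–Banach lemmas

Let $\mathcal L$ be the set of positive functionals $\lambda$ on $L^\infty(\mathcal G)$ that vanish on boundedly supported functions and satisfy $\lambda(a\circ r)\le\mu(a)$ and $\lambda(a\circ s)\le\mu(a)$ for $a\in A_+$.

**Lemma 3.1.** *If $\lambda(f)=0$ for all $\lambda\in\mathcal L$, then $f\in c_0(\mathcal G)$.*

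*Proof.* The set $\mathcal L$ is stable under $\lambda\mapsto\lambda(k\,\cdot)$ for $0\le k\le1$. Hence $\lambda(|f|)=0$ for all $\lambda\in\mathcal L$. For real $k\in L^\infty(\mathcal G)$, put
$$\ell(k)=\inf\{\mu(a+b): a,b\in A_+,\ k\le a\circ r+b\circ s\text{ off a bounded set}\}.$$
This functional is sublinear. So there is a linear functional $\lambda\le\ell$ with $\lambda(|f|)=\ell(|f|)$. Since $\ell$ vanishes on negative functions and on boundedly supported ones, $\lambda\in\mathcal L$. Thus $\ell(|f|)=0$.

Given $\varepsilon>0$, choose $a,b$ as in the definition of $\ell(|f|)$ with $\mu(a+b)<\varepsilon^2/2$. The set $Y=\{a+b>\varepsilon/2\}$ then works in the definition of $c_0(\mathcal G)$. ∎

The next lemma replaces an invariant state on $B$. It is a version over the centre of the classical fact that states on a factor and on its commutant have a common extension.

**Lemma 3.2.** *Let $N\subset\mathbb B(\mathcal H)$ be any von Neumann algebra. Positive functionals $\psi$ on $N$ and $\psi'$ on $N'$ that agree on $N\cap N'$ have a common positive extension to $\mathbb B(\mathcal H)$.*

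*Proof.* The functional $x+y\mapsto\psi(x)+\psi'(y)$ is well defined on the operator system $N+N'$. By Krein's extension theorem, it suffices to show that it is positive.

Let $x\in N$ and $y\in N'$ be self-adjoint with $x\ge-y$. Put $a_t=1_{(-\infty,t)}(x)$ and $b_t=1_{(-\infty,t]}(-y)$. Since $x$ and $y$ commute, $a_t\le b_t$. Since $b_t\in N'$, the central support $c_t$ of $a_t$ satisfies $a_t\le c_t\le b_t$.

For $C>\|x\|+\|y\|$, the central element $z=C-\int_{-C}^Cc_t\,dt$ therefore satisfies $x\ge z\ge-y$. So $\psi(x)\ge\psi(z)=\psi'(z)\ge-\psi'(y)$. ∎

### 3.3. Diagonal coefficients

In both cases there is a conditional expectation $D:\mathcal D\to B$ such that, for unitaries $w\in B$,
$$D(T)=D(eTe),\qquad D(JwJ\,T\,Jw^*J)=D(T),\qquad D(U_gTU_g^*)=\alpha_g(D(T)).\tag{3.1}$$

In Case I, define $D$ by $eTe=D(T)e$.

In Case II, let $\omega$ be the state on $\mathbb B(e\mathcal H)$ given by weak compactness. Define $D$ by $\tau(D(T)b)=\omega(eTeb)$ for $b\in B$. This is the usual expectation associated with a hypertrace. It is equivariant for $\operatorname{Ad}(uJuJ)$ whenever $u$ normalizes $B$. Together with $B$-bimodularity, this gives (3.1). Moreover, the map $b\mapsto D(Jb^*J)$ on $B$ is invariant under unitary conjugation and fixes $Z$. By Dixmier's averaging theorem, it is the centre-valued trace $\operatorname{ctr}$ of $B$.

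Put $D_g(T)=D(v_gTv_g^*)$. By (3.1) and (2.3),
$$D_g(v_hTv_h^*)=D_{gh}(T),\qquad D_g(u_hTu_h^*)=\alpha_h(D_{h^{-1}g}(T)),\qquad p_{g,h}D_g=p_{g,h}D_h.$$
For the last identity, use $p_{g,h}ev_g=p_{g,h}eJwJv_h$, with $w$ as in (2.3).

Let $\mathcal C$ be the cone of normal positive $A$-linear maps $\rho:B\to A$ such that $\rho|_Z\le CQ$ for some constant $C$. It is stable under $\rho\mapsto\rho(b^*\cdot b)$. By (H), it is also stable under $\rho\mapsto\rho^h:=\alpha_h^{-1}\rho\alpha_h$.

For $\rho\in\mathcal C$, define a positive map $\Theta_\rho:\mathcal D\to L^\infty(\mathcal G)$ by $\Theta_\rho(T)_g=\rho(D_g(T))$. Then
$$\Theta_\rho(v_hTv_h^*)=R_h\Theta_\rho(T),\qquad \Theta_\rho(u_hTu_h^*)=L_h\Theta_{\rho^h}(T).\tag{3.2}$$

**Proposition 3.3.** *We have $\Theta_\rho(\mathbb K\cap\mathcal D)\subset c_0(\mathcal G)$ and $\Theta_\rho(\mathcal S)\subset\mathbb S(\mathcal G)$.*

*Proof.* The second inclusion follows from the first and (3.2). By Lemma 3.1, it suffices to show that $\psi=\lambda\circ\Theta_\rho$ vanishes on $\mathbb K\cap\mathcal D$ for each $\lambda\in\mathcal L$.

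For $x\in M$ we have $\Theta_\rho(x)=\rho(E(x))\circ r$, so $\psi$ is normal on $M$. Since $D_g(e_h)=p_{g,h}$, the function $\Theta_\rho(e_h)$ is supported on $h$. So $\psi(e_h)=0$.

For $z\in Z_+$ we have $D_g(JzJ)=\alpha_g(z)$ and $\rho(\alpha_g(z))\le C\alpha_g(Q(z))$. By (2.1), $\Theta_\rho(JzJ)\le C\,Q(z)\circ s$. Hence
$$\psi(JzJ)\le C\mu(Q(z)).\tag{3.3}$$

*Case II.* For $x\in M_+$ we have $D_g(JxJ)=\alpha_g(z)$ with $z=\operatorname{ctr}E(x)$. So $\psi(JxJ)=\psi(JzJ)$, and (3.3) shows that $\psi$ is normal on $M'$. Lemma 2.2 applies.

*Case I.* By (3.3), $\psi$ is normal on $JZJ=N\cap N'$. Extend this restriction to a normal positive functional $\psi'$ on $N'=JBJ$. Let $\phi_0$ be a common positive extension of $\psi$ and $\psi'$, given by Lemma 3.2. Put
$$\Delta(T)=\sum_iq_iTq_i,\qquad \phi=\phi_0\circ\Delta.$$
By (2.2), $\Delta(x)=E(x)$ and $\Delta(JxJ)=JE(x)J$ for $x\in M$. So $\phi$ is normal on $M$ and on $M'$.

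If $T\in N$, then $\Delta(T)\in N$, and $e_gTe_g=D_g(T)e_g$ commutes with $A$. Therefore
$$e_g\Delta(T)e_g=\sum_i1_{r(\theta_i\cap g)}\,e_gTe_g=e_gTe_g.$$
Thus $\Theta_\rho\Delta(T)=\Theta_\rho(T)$, which gives $\phi|_N=\psi$. Lemma 2.2, applied to $\phi$, finishes the proof. ∎

### 3.4. Construction of $\Phi$

Let $m$ be an invariant mean, scaled so that $m(1)\le1$. We first construct $\Phi_0:\mathcal S\to B$ such that
$$\rho(\Phi_0(T))=m(\Theta_\rho(T))\qquad(\rho\in\mathcal C).\tag{3.4}$$

By Radon–Nikodym, $\rho\mapsto\mu\rho$ is an additive bijection from $\mathcal C$ onto
$$V_+=\{\chi\in B_*^+:\chi|_Z\le C\mu Q\text{ for some }C\}.$$
Since $\mu Q$ is faithful, cutting by central projections shows that $V_+$ is norm dense in $B_*^+$.

If $\chi=\chi_1-\chi_2$ with $\chi_i\in V_+$, then the Jordan parts of $\chi$ lie in $V_+$. Indeed, if $p$ is the support of $\chi_+$ and $z\in Z_+$, then $\chi_+(z)=\chi(zp)\le\chi_1(z)$. The negative part is treated in the same way.

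Positivity gives $|\mu(m(\Theta_\rho T))|\le\|T\|\,\|\mu\rho\|$. By the statement about Jordan parts, $\mu\rho\mapsto\mu(m(\Theta_\rho T))$ extends to a bounded linear functional on $B_*$. Let $\Phi_0(T)\in B$ be this functional. Replacing $\rho$ by $a\rho$ for $a\in A_+$ gives (3.4).

The map $\Phi_0$ is linear and positive, and $\Phi_0(x)=m(1)E(x)$ for $x\in M$. Applying (3.4) to $\rho(b^*\cdot b)$ and polarizing shows that $\Phi_0$ is $B$-bimodular. By (3.2),
$$\rho(\Phi_0(u_hTu_h^*))=\alpha_h\big(m(\Theta_{\rho^h}T)\big)=\rho(\alpha_h(\Phi_0(T))).$$
So $\Phi_0\circ\operatorname{Ad}u_h=\alpha_h\circ\Phi_0$.

We now pass from $B$ to $M$, following an idea from the theory of amenable actions [AD]. Define $\Phi(T)\in\mathbb B(\mathcal H)$ by
$$\langle\Phi(T)y\xi,x\eta\rangle=\langle\Phi_0(x^*Ty)\xi,\eta\rangle\qquad(x,y\in M,\ \xi,\eta\in e\mathcal H).\tag{3.5}$$
To justify this, first take $\xi=\eta=\xi_\varphi$. If $0\le T\le1$, then $0\le\Phi_0(x^*Tx)\le E(x^*x)$. So the right side is a bounded form on the dense subspace $M\xi_\varphi$. By $B$-bimodularity and continuity, (3.5) then holds for all $\xi,\eta\in e\mathcal H$.

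The map $\Phi$ is $M$-bimodular. It is completely positive because, for $[T_{ij}]\ge0$,
$$\sum_{i,j}\langle\Phi(T_{ij})x_j\xi_\varphi,x_i\xi_\varphi\rangle=\varphi\Big(\Phi_0\Big(\sum_{i,j}x_i^*T_{ij}x_j\Big)\Big)\ge0.$$
It is nonzero because $e\Phi(1)e=m(1)e$.

By (3.5), $\Phi(T)$ commutes with $JBJ$. Since $v_gy\xi=yu_g^*U_g\xi$, we also have
$$\langle\Phi(T)v_gy\xi,v_gx\eta\rangle=\langle\alpha_g(\Phi_0(x^*Ty))U_g\xi,U_g\eta\rangle=\langle\Phi(T)y\xi,x\eta\rangle.$$
So $\Phi(T)$ commutes with $M'$, and $\Phi(T)\in M$. This proves Theorem A. ∎

## 4. Proof of Theorem B

The proofs for groups in [PV1, PV2] start from the comultiplication $M\to M\bar\otimes L\Gamma$, which is not available here. Step 1 replaces it by a second crossed product by $\mathcal G$, whose coefficient algebra need not be finite. Step 2 adapts Ozawa's extremal argument [Oz2], in the form used in [PV1]. Step 4 follows the strategy of [BIP].

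Let $\mathcal W$ be the normalizer of $P$, so that $\mathcal W''=M$. Assume for a contradiction that $P\not\prec_MB$.

### Step 1. An auxiliary crossed product

On $L^2M\otimes_BL^2M$, let $M$ act on the left. For $a\in P$, let $a^\circ$ be right multiplication by $a$. Put
$$\mathcal N=M\vee P^\circ,\qquad\mathcal B=B\vee P^\circ,\qquad S=C^*(M,P^\circ).$$
The isometry $V\eta=1\otimes\eta$ satisfies $V^*xa^\circ V=E(x)Ja^*J$.

The unitaries $x\otimes\eta\mapsto xu_g^*\otimes u_g\eta$ commute with $\mathcal N$, and their translates of the range of $V$ span a dense subspace. So $T\mapsto V^*TV$ is faithful on $\mathcal N$. It takes values in $B\vee JPJ$ and restricts to an isomorphism of $\mathcal B$ onto that algebra.

We obtain a faithful normal conditional expectation $\mathcal E:\mathcal N\to\mathcal B$ with $\mathcal E(xa^\circ)=E(x)a^\circ$. Thus $\mathcal N$ is a crossed product of $\mathcal B$ by $\mathcal G$, with the same unitaries $u_g$.

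For $w\in\mathcal W$, conjugation by $1\otimes JwJ$ gives an automorphism $\beta_w$ of $\mathcal N$ with $\beta_w(xa^\circ)=x(waw^*)^\circ$. It commutes with $\mathcal E$. Put $\gamma_w=\operatorname{Ad}w\circ\beta_w$.

Each $\psi\in\mathcal F$ extends to a normal map $\tilde\psi:\mathcal N\to\mathbb B(L^2M)$ with $\tilde\psi(xa^\circ)=\psi(x)Ja^*J$. For a generator of $\mathcal F$, the extension is $T\mapsto y_1V^*y_2Ty_3Vy_4$. On $S$, the map $\tilde\psi$ factors as
$$S\to M\otimes_{\min}P^{\rm op}\xrightarrow{\ \psi\otimes\mathrm{id}\ }M\otimes_{\min}P^{\rm op}\to\mathbb B(L^2M).$$
The first \*-homomorphism exists because $M$ is a factor, so that $S$ is a C\*-completion of the algebraic tensor product. The last exists because $P$ is amenable, hence semidiscrete. Therefore $\|\tilde\psi|_S\|_{cb}\le\|\psi\|_{cb}$.

### Step 2. An invariant state

**Claim.** *There is a state $\omega$ on $\mathcal N$ with $\omega|_M=\tau$, with $\omega\gamma_w=\omega$ for $w\in\mathcal W$, and with $\omega(w^*w^\circ)=1$ for $w\in\mathcal U(P)$.*

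A *presentation* of a self-adjoint map $\psi\in\mathcal F$ consists of a unital representation $\sigma$ of $S$, a self-adjoint unitary $F\in\sigma(S)'$, and vectors $\xi(z)$, $z\in\mathcal W$, such that
$$\langle\tilde\psi(T)\hat z,\hat z'\rangle=\langle\sigma(T)F\xi(z),\xi(z')\rangle\qquad(T\in S,\ z,z'\in\mathcal W).$$
Its *size* is $\sup_z\|\xi(z)\|^2$.

There is always a presentation of size at most $\|\psi\|_{cb}$. Indeed, by the factorization theorem for completely bounded maps, $\tilde\psi=V_1^*\sigma_0(\cdot)V_2$ on $S$ with $\|V_j\|^2\le\|\psi\|_{cb}$. Take $\sigma=\sigma_0\oplus\sigma_0$, let $F$ be the flip, and put $\xi(z)=(V_1\hat z\oplus V_2\hat z)/\sqrt2$.

For a point-ultraweak neighbourhood $O$ of $\mathrm{id}_M$, let $\kappa_O$ be the infimum of the sizes of presentations of maps in $O$. Then $\kappa=\sup_O\kappa_O$ is finite, by weak amenability and passage to self-adjoint parts. Choose $\psi_i\to\mathrm{id}_M$ with presentations $(\sigma_i,F_i,\xi_i)$ of sizes $\kappa_i\to\kappa$.

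Fix $w\in\mathcal W$. The vectors $\frac12(\xi_i(z)+\sigma_i(w^*)\xi_i(wz))$ present the self-adjoint map
$$x\mapsto\tfrac14\big(\psi_i(x)+\psi_i(xw^*)w+w^*\psi_i(wx)+w^*\psi_i(wxw^*)w\big).$$
These maps also converge to $\mathrm{id}_M$. So the sizes $\kappa_i'$ of these presentations satisfy $\liminf\kappa_i'\ge\kappa$. By the parallelogram law,
$$\inf_{z\in\mathcal W}\|\xi_i(z)-\sigma_i(w^*)\xi_i(wz)\|^2\le4(\kappa_i-\kappa_i')\to0.\tag{4.1}$$

Put $\nu_i(T)=\langle\tilde\psi_i(T)\hat1,\hat1\rangle$, so that $\nu_i(xa^\circ)=\tau(\psi_i(x)a)$. These are self-adjoint normal functionals on $\mathcal N$. By Kaplansky's theorem, norms of normal functionals can be computed on $S$. So $\|\nu_i\|\le\kappa_i$.

Write $\xi=\xi_i(z)$ and $\eta=\sigma_i(w^*)\xi_i(wz)$. Evaluating on $T=xa^\circ$ gives
$$\langle\sigma_i(T)F_i\xi,\xi\rangle=\nu_i(\beta_z(T)),\qquad\langle\sigma_i(T)F_i\eta,\eta\rangle=\nu_i(\gamma_w\beta_z(T)).$$
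If $w\in\mathcal U(P)$, it also gives
$$\langle\sigma_i(T)F_i\eta,\xi\rangle=\nu_i(\beta_z(T)\,w^*w^\circ).$$
Since each $\beta_z$ is an automorphism of $S$, (4.1) implies
$$\|\nu_i\gamma_w-\nu_i\|\to0\quad(w\in\mathcal W),\qquad\|\nu_i(\cdot\,w^*w^\circ)-\nu_i\|\to0\quad(w\in\mathcal U(P)).$$

Let $\omega_0$ be a weak\* cluster point of $|\nu_i|$. It has three properties.

* It is $\gamma_w$-invariant, because $\nu\mapsto|\nu|$ is uniformly norm continuous on bounded subsets of a predual [Ko].
* It satisfies $\omega_0(w^*w^\circ)=\omega_0(1)$ for $w\in\mathcal U(P)$, because $|\nu_i|=\nu_i(s_i\,\cdot)$ for some self-adjoint unitary $s_i$.
* It satisfies $\omega_0|_M\ge\tau$, because $|\nu_i|\ge\nu_i$ and $\nu_i|_M\to\tau$ pointwise.

Let $p\in M^{**}\subset\mathcal N^{**}$ be the central projection of $M^{**}$ supporting the normal functionals on $M$. It commutes with $M$ and $P^\circ$, and it is fixed by each $\gamma_w^{**}$. Also $\omega_0(p)\ge\tau(p)=1$.

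Put $\omega=\omega_0(p\cdot p)/\omega_0(p)$. This state is $\gamma_w$-invariant, and $\omega(w^*w^\circ)=1$ for $w\in\mathcal U(P)$. Its restriction to $M$ is normal and $\mathcal W$-central, so it equals $\tau$. This proves the claim.

### Step 3. The state vanishes on the projections $e_g$

From now on, $J$, $e_g$, $v_g$ and $\pi$ refer to the crossed product $\mathcal B\subset\mathcal N$, acting on $L^2\mathcal N$.

By Day's convexity argument, there are normal states $\omega_j\to\omega$ weak\* with $\|\omega_j\gamma_w-\omega_j\|\to0$ for all $w\in\mathcal W$. Let $\zeta_j$ be their vectors in the natural cone. Let $\Omega$ be a cluster point of the corresponding vector states on $\mathbb B(L^2\mathcal N)$. Then $\Omega|_{\mathcal N}=\omega$, and $\Omega(Jx^*J)=\tau(x)$ for $x\in M$.

Let $Y_w$ be the canonical implementation of $\beta_w$. By the Powers–Størmer inequality,
$$\Omega\circ\operatorname{Ad}(wJwJY_w)=\Omega\qquad(w\in\mathcal W).\tag{4.2}$$

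For $w\in\mathcal U(P)$, the state $\Omega$ is invariant under $\operatorname{Ad}(w^*w^\circ)$, and $w^\circ\in\mathcal B$ commutes with $e_g$. So $\Omega(w^*e_gw)=\Omega(e_g)$.

Since $P\not\prec_MB$, Popa's criterion [Po2] gives unitaries $a_n\in P$ with $\|E(xa_ny)\|_2\to0$ for all $x,y\in M$. So for each $k$ there are $w_1,\dots,w_k\in\mathcal U(P)$ with $\|E(w_iw_j^*)\|_2\le1/k$ for $i\ne j$. The operator $T=\sum_iw_i^*e_gw_i$ satisfies
$$T^2=T+\sum_{i\ne j}w_i^*E(w_iw_j^*)e_gw_j.$$
Cauchy–Schwarz and $\Omega|_M=\tau$ give $k^2\Omega(e_g)^2\le\Omega(T^2)\le2k$. Hence $\Omega(e_g)=0$ for all $g$.

### Step 4. The contradiction

Let $\zeta$ be the GNS vector of $\Omega$, and put $\mathcal H_0=\overline{\operatorname{span}}\,M\,JMJ\,\zeta$. As in Lemma 2.2, $M$ and $JMJ$ act normally on $\mathcal H_0$, and $e_g\mathcal H_0=0$ for all $g$.

For $f\in c_0(\mathcal G)$, Lemma 2.1(a) and (2.4) give $\pi(f)p_nJp_nJ\,\mathcal H_0=0$. Letting $n\to\infty$, we get $\pi(f)\mathcal H_0=0$.

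It follows that for $f\in\mathbb S(\mathcal G)$, the compression of $\pi(f)$ to $\mathcal H_0$ commutes with every $v_h$. It also commutes with $JBJ$, hence with $JMJ$. The same then holds for each element of
$$\mathcal S_0=\operatorname{span}M\pi(\mathbb S(\mathcal G))M.$$
Thus $\Omega(JwJ\,T\,Jw^*J)=\Omega(T)$ for $T\in\mathcal S_0$ and $w\in\mathcal W$.

The unitary $Y_w$ commutes with $M$ and with the Jones projection, hence with $\mathcal S_0$. So (4.2) gives $\Omega(wTw^*)=\Omega(T)$ for $T\in\mathcal S_0$ and $w\in\mathcal W$.

Since $\mathcal W''=M$ and $\Omega$ is normal on $M$, the state $\Omega$ is $M$-central on $\mathcal S_0$. Then $\Omega\circ\pi$ is a left invariant state on $\mathbb S(\mathcal G)$ that restricts to $\mu$ on $A$. This contradicts proper proximality of $\mathcal G$. ∎

## 5. Proof of Theorem C

### Part (a)

Let $\phi_n$ witness weak amenability of $\mathcal R$, and put $M=L_c\mathcal R$. Fibrewise Schur multiplication by $\phi_n$ on
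$$N=\int^\oplus\mathbb B(\ell^2[x])\,d\mu(x)$$
gives normal maps with uniformly bounded cb norms.

A function $\phi$ supported on a single $h\in[\mathcal R]$ acts on $M$ by $x\mapsto\phi_hE(xu_h^*)u_h$. So our maps restrict to elements of $\mathcal F$. By dominated convergence, they tend to $\mathrm{id}_M$ pointwise in $\|\cdot\|_2$. Thus $A\subset M$ is weakly amenable.

By Theorem B, every Cartan subalgebra $P\subset M$ satisfies $P\prec_MA$. For Cartan subalgebras of a II$_1$ factor, this implies unitary conjugacy [Po1, Theorem A.1]. ∎

### Part (b)

Let $d$ be the graph metric. By ergodicity there is one $\delta$ such that geodesic triangles are $\delta$-slim in almost every class. For $x,y,z$ in one class, let $h_{x,y}(z)$ be the least $k$ such that $z$ lies on a geodesic from the $k$-ball around $x$ to the $k$-ball around $y$. Put
$$\zeta_{x,y}(z)=\big(\min\{d(x,z),d(y,z)\}-h_{x,y}(z)-2\delta\big)_+.$$
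Write $n=d(x,y)$ and fix a geodesic $[x,y]$. We have three estimates.

* Geodesic quadrilaterals are $2\delta$-slim, so $\zeta_{x,y}$ is supported within $2\delta$ of $[x,y]$. Its support therefore has $O(n+1)$ points.
* The function $h_{x,y}$ vanishes on $[x,y]$, so $\|\zeta_{x,y}\|_1\ge n^2/5$ for large $n$.
* Moving $x$ and $y$ by at most $t$ changes each value of $\zeta_{x,y}$ by at most $2t$.

Let $\eta_{x,y}=\zeta_{x,y}/\|\zeta_{x,y}\|_1$, or the point mass at $x$ if $\zeta_{x,y}=0$. For fixed $t$, the estimates give
$$\|\eta_{x,y}-\eta_{x',y'}\|_1\to0\quad\text{as }d(x,y)\to\infty,\text{ uniformly over }d(x,x'),d(y,y')\le t.\tag{5.1}$$

For $f\in L^\infty(\mathcal R)$, put $f^\sharp(x,y)=\sum_z\eta_{x,y}(z)f(x,z)$. The map $f\mapsto f^\sharp$ is unital, positive and $A$-linear.

The sets $\{d\le n\}$ are bounded, since a Borel graph of bounded degree is covered by finitely many Borel involutions. For $g\in[\mathcal R]$, the function $d(x,g^{-1}x)$ is bounded off a set of arbitrarily small measure. So (5.1) gives
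$$f^\sharp\in\mathbb S(\mathcal R),\qquad L_g(f^\sharp)-(L_gf)^\sharp\in c_0(\mathcal R).$$

Suppose that $m$ is an invariant mean. By ergodicity we may assume $m(1)=1$. Nonamenability means that there is no equivariant conditional expectation $L^\infty(\mathcal R)\to A$.

Let $k$ increase through the positive contractions of the ideal $c_0(\mathcal R)$. Then $f\mapsto\lim_km(kf)$ is a positive, $A$-linear, equivariant map $L^\infty(\mathcal R)\to A$. By ergodicity and nonamenability, it is zero. So $m$ vanishes on $c_0(\mathcal R)$. But then $f\mapsto m(f^\sharp)$ is an equivariant conditional expectation, a contradiction. Hence $\mathcal R$ is properly proximal.

Now let $\mathcal R$ be p.m.p. Ozawa [Oz1, Theorem 1(3)] proved that on a hyperbolic graph of bounded degree there are finitely supported $f_n:\mathbb N_0\to[0,1]$, tending to $1$ pointwise, such that the kernels $f_n\circ d$ have uniformly bounded Schur norms.

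For finitely supported $f$, the Schur norm of $f\circ d$ on the class of $x$ is an invariant Borel function of $x$, hence a.e. constant. Using rational-valued $f$ and continuity, one conull set works for all $f$. Applying Ozawa's theorem to a single class in this set shows that $\mathcal R$ is weakly amenable. ∎

### Part (c)

We use the construction of two Cartan subalgebras by duality from [OP, Part II]. Let $\Lambda=\mathbb F_2\times\mathbb Z$ and $H=\bigoplus_\Lambda\mathbb Z/2$. Let $K$ be the subgroup of $\widehat H=\prod_\Lambda\mathbb Z/2$ consisting of the points with finite $\Lambda$-orbit.

Since $\Lambda$ is finitely generated and residually finite, $K$ is countable and dense in $\widehat H$. So the $\Lambda$-invariant pairing between $H$ and $K$ is nondegenerate, and $H$ embeds densely in $\widehat K$.

Let $M$ be the group von Neumann algebra of $(H\times K)\rtimes\Lambda$, twisted by this pairing. Fourier transform in $K$ or in $H$ gives
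$$M\cong L^\infty(\widehat K)\rtimes(H\rtimes\Lambda)\cong L^\infty(\widehat H)\rtimes(K\rtimes\Lambda),$$
where both actions are affine.

Both actions are ergodic, because the translation subgroups are dense. Both are essentially free. Indeed, nontrivial translations have no fixed points. An element with linear part $\lambda\ne1$ has a fixed set that is empty or is a coset of the annihilator of $(\lambda-1)K$, respectively $(\lambda-1)H$. The group $(\lambda-1)H$ is infinite. So is $(\lambda-1)K$, whose closure contains it. Hence these annihilators are null.

The group $H\rtimes\Lambda=(\mathbb Z/2)\wr\Lambda$ is properly proximal, as is every wreath product of a nontrivial group by a nonamenable group [DK, Theorem 1.7].

The group $K\rtimes\Lambda$ is not. If $t$ generates the factor $\mathbb Z$, then each element of $K\rtimes\Lambda$ commutes with $t^{n!}$ for all large $n$. So any cluster point of the evaluations at $t^{n!}$ is a left invariant state on $\mathbb S(K\rtimes\Lambda)$.

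By the third consequence of Theorem A, the first orbit relation is properly proximal and the second is not. ∎
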